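\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{conjecture}[example]{Conjecture}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent \it Proof -- \rm}
\def\qed{\hspace{3.5mm}\hfill\vbox{\hrule height 3pt depth 2pt width 2mm}\bigskip}
\def\SG{{\mathfrak S}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\sgn{\operatorname{sgn}}
\def\row{\operatorname{row}}
\def\col{\operatorname{col}}
\def\ff#1#2{#1^{\underline{#2}}}

\title[Jack polynomials and Young symmetrizers]{Jack polynomials, Young
symmetrizers, and Yang-Baxter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanlon conjectured in 1988 that the Jack polynomial $J_\lambda$ is obtained
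from the Young symmetrizer of $\lambda$ by weighting each of its terms by a
power of $\alpha$, and proved this for two-column shapes. We prove the
conjecture for all rectangles. More generally, we prove it for the partitions
obtained from a rectangle by adding one column of any height and then a first
row of any length, and for their conjugates. Following an idea of Novelli and
Thibon, we write $J_\lambda$ as the trace of a product of $R$-matrices. We then
compare its terms with those of the Young symmetrizer by means of Kempe chains.
The conjecture remains open for general shapes, the smallest one not covered
here being $4321$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ and $C$ be the row group and the column group of the diagram of a
partition $\lambda$. For a permutation $\pi$, let $p_\pi$ be the power sum
indexed by its cycle type. At $\alpha=1$, the Jack polynomial
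$J_\lambda(X;\alpha)$ is a multiple of a Schur function, and is given by
Young's formula
\begin{equation}\label{eq:young}
J_\lambda(X;1)=\sum_{\sigma\in R,\ \tau\in C}\sgn(\tau)\,p_{\sigma\tau}.
\end{equation}
Hanlon \cite{Han} conjectured that the same terms suffice for all $\alpha$.

\begin{conjecture}\label{conj}
For every partition $\lambda$, there is a function $f:R\times C\to\NN$ such
that
\begin{equation}
J_\lambda(X;\alpha)=\sum_{\sigma\in R,\ \tau\in C}
\alpha^{f(\sigma,\tau)}\sgn(\tau)\,p_{\sigma\tau}.
\end{equation}
\end{conjecture}

He proved it for partitions with two columns. The two-row case follows by
duality, and hooks can be treated directly. To our knowledge, no other infinite
family was known. Other power sum expansions have been found since then, by
F\'eray and \'Sniady \cite{FS} for $\alpha=2$, and by Haglund and Wilson
\cite{HW} and Ben Dali and Do\l\k{e}ga \cite{BDD} for general $\alpha$. They
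are indexed by other objects, such as maps on non-orientable surfaces, and do
not yield a function $f$.

Our approach comes from the paper \cite{NT} of Novelli and Thibon. Starting
from the Haglund-Wilson formula, they propose to regard Macdonald polynomials
as equivariant traces of Yang-Baxter elements of Hecke algebras. In the Jack
limit, the equivariant trace of $\pi$ is just $p_\pi$, so that
Conjecture~\ref{conj} asks for an element with trace $J_\lambda$ and with the
same support as the Young symmetrizer. We do not use the conjectures of
\cite{NT}, but only this point of view.

In Section \ref{sec:setup}, we reduce the conjecture to an inequality for each
cycle type. In Section \ref{sec:trace}, we obtain a trace formula for
$J_\lambda$ when all the columns below the first row, except possibly one, have
the same height. It involves only a small part of $R\times C$, but with large
multiplicities. In Section \ref{sec:kempe}, we spread these multiplicities over
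$R\times C$ without changing the cycle types. This proves the conjecture for
such partitions and their conjugates (Theorem \ref{th:main}), and in particular
for all rectangles. We do not prove it for all partitions, and we conclude by
indicating where the method stops.

\section{General setup}\label{sec:setup}

Our notation is that of \cite{Mcd}. We write $(z)_r=z(z+1)\cdots(z+r-1)$ and
$\ff zr=z(z-1)\cdots(z-r+1)$. For $\lambda\vdash n$, set
\begin{equation}
J_\lambda(X;\alpha)=\sum_{\rho\vdash n}\theta^\lambda_\rho(\alpha)\,p_\rho,
\end{equation}
normalized by $\theta^\lambda_{1^n}=1$. Knop and Sahi \cite[Th.~1.1]{KS} proved
that $J_\lambda$ has coefficients in $\ZZ[\alpha]$ on the augmented monomial
functions. These are integral combinations of power sums, so that
$\theta^\lambda_\rho\in\ZZ[\alpha]$.

\subsection{A numerical criterion}

Let $\|P\|$ be the sum of the absolute values of the coefficients of a
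polynomial $P(\alpha)$. Let $N^\lambda_\rho$ be the number of pairs
$(\sigma,\tau)\in R\times C$ such that $\sigma\tau$ has type $\rho$.

\begin{lemma}\label{lem:crit}
Conjecture \ref{conj} holds for $\lambda$ if and only if
\begin{equation}\label{eq:crit}
\|\theta^\lambda_\rho\|\le N^\lambda_\rho\quad\text{for all }\rho\vdash n.
\end{equation}
It holds for $\lambda$ if and only if it holds for the conjugate $\lambda'$.
\end{lemma}

\Proof
The condition is clearly necessary. Conversely, let $N_+$ and $N_-$ count the
pairs of type $\rho$ with $\tau$ even and odd, and write
$\theta^\lambda_\rho$ as a sum of $M_+$ terms $\alpha^i$ and $M_-$ terms
$-\alpha^i$, with $M_++M_-=\|\theta^\lambda_\rho\|$. By \eqref{eq:young},
$M_+-M_-=N_+-N_-$. Together with \eqref{eq:crit}, this gives
$N_+-M_+=N_--M_-\ge0$. We can thus assign the terms of $\theta^\lambda_\rho$ to
distinct pairs of the same sign. Setting $f=0$ on the remaining pairs, their
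contributions cancel.

By duality \cite[VI.10]{Mcd},
$\theta^{\lambda'}_\rho(\alpha)=\pm\alpha^{n-\ell(\rho)}
\theta^\lambda_\rho(1/\alpha)$, so that both have the same norm. Since
$\sigma\tau$ and $\tau\sigma$ are conjugate,
$N^{\lambda'}_\rho=N^\lambda_\rho$.
\qed

\subsection{Labellings}

Let $D$ be the diagram of $\lambda$, possibly with its columns permuted, which
does not affect $N^\lambda_\rho$. Fix a permutation $\pi\in\SG_n$ of type
$\rho$. A \emph{labelling} of $\pi$ is a pair of maps $\row,\col$ on $[n]$ such
that
\begin{equation}\label{eq:lab}
v\mapsto(\row(v),\col(v))\quad\text{and}\quad v\mapsto(\row(v),\col(\pi v))
\end{equation}
are both bijections $[n]\to D$. We think of $\col(v)$ as a label of the point
$v$, and of $\row(v)$ as a label of the arc $v\to\pi v$, which goes from column
$\col(v)$ to column $\col(\pi v)$. The condition is that the arcs leaving a
given column carry each row of this column exactly once, and so do the arcs
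entering it. Here, an arc from a column to itself both leaves and enters it.

\begin{lemma}\label{lem:lab}
There is a $z_\rho$-to-one map from the labellings of $\pi$ onto the pairs
$(\sigma,\tau)\in R\times C$ of type $\rho$. Under this map, $\sigma$ sends
$(\row(v),\col(v))$ to $(\row(v),\col(\pi v))$. The cycles of $\pi$ containing
an arc of row $i$ correspond to the cycles of $\sigma\tau$ meeting row $i$.
\end{lemma}

\Proof
Given a labelling, set $\psi(v)=(\row(v),\col(v))$ and
$\phi(v)=(\row(\pi^{-1}v),\col(v))$. These are bijections,
$\tau=\psi\phi^{-1}$ is in $C$, $\sigma=\phi\pi\psi^{-1}$ is in $R$, and
$\sigma\tau=\phi\pi\phi^{-1}$. Conversely, a pair of type $\rho$ admits
$z_\rho$ bijections $\phi$ such that $\sigma\tau=\phi\pi\phi^{-1}$, and for
each of them $\psi=\tau\phi$ is a labelling. The last two assertions follow
from $\sigma\psi(v)=\phi(\pi v)=(\row(v),\col(\pi v))$.
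\qed

\section{Jack polynomials as traces}\label{sec:trace}

\subsection{The formula}\label{sub:shape}

Fix integers $a\ge b\ge1$, $g\ge0$ and $h\ge1$, and set
\begin{equation}
h_1=g,\qquad h_2=\cdots=h_b=h.
\end{equation}
Let $\nu$ be the partition whose columns have heights $h_1,\ldots,h_b$ in some
order, and let $\lambda=(a,\nu_1,\nu_2,\ldots)$. We always draw the exceptional
column first, and give the number $0$ to the first row:
\begin{equation}
D=\{(0,j)\mid 1\le j\le a\}\cup\{(i,j)\mid 1\le j\le b,\ 1\le i\le h_j\}.
\end{equation}
For $1\le j<b$, we set $\alpha_j=(b-j)\alpha$ and $H_j=\max(h_j,h_{j+1})$.

Say that $\sigma\in R$ is \emph{tame} if it moves no cell of a row $i\ge1$ by
more than one step to the left. In this case, let $r_j(\sigma)$ be the number
of $i\ge1$ such that $\sigma(i,j+1)=(i,j)$. Let also $c(\sigma\tau)$ be the
number of cycles of $\sigma\tau$ meeting row $0$.

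\begin{theorem}\label{th:trace}
With this notation,
\begin{equation}\label{eq:trace}
J_\lambda=\sum_{\substack{\sigma\in R\ \mathrm{tame}\\ \tau\in C}}
\sgn(\tau)\,\alpha^{a-c(\sigma\tau)}
\prod_{j=1}^{b-1}\frac{(\alpha_j)_{r_j(\sigma)}}{r_j(\sigma)!}
\ p_{\sigma\tau}.
\end{equation}
\end{theorem}

The weights come from a product of $R$-matrices. Let $t_{ij}$ exchange the
cells $(i,j)$ and $(i,j+1)$, and set
\begin{equation}
{\mathcal R}_j(z)=\sum_{P\subseteq[\min(h_j,h_{j+1})]}\frac{(z)_{|P|}}{|P|!}
\prod_{i\in P}t_{ij}.
\end{equation}
For columns of height one, this is Yang's $R$-matrix $1+zt_{1j}$, the
degenerate form of the Yang-Baxter generator. Without row $0$, the proof below
gives
\begin{equation}
J_\nu=\tr\Big({\mathcal R}_{b-1}(\alpha)\,{\mathcal R}_{b-2}(2\alpha)\cdots
{\mathcal R}_1((b-1)\alpha)\sum_{\tau}\sgn(\tau)\tau\Big),
\end{equation}
where $\tr\pi=p_\pi$ and $\tau$ runs over the column group of $\nu$. This is a
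trace formula of the kind proposed in \cite{NT}. For $b=2$, it has the form
required by Hanlon's two-column theorem, since $(\alpha)_r/r!$ is an average of
powers of $\alpha$.

\medskip
{\footnotesize
For example, with $\nu=33$,
$${\mathcal R}_1(2\alpha)=1+2\alpha(t_{11}+t_{21})
+\alpha(2\alpha+1)t_{11}t_{21}.$$
The last coefficient has norm $3$, so that the formula is no longer of the form
required by Conjecture \ref{conj}.
}

\subsection{Summing over the columns}

For $0\le m\le H$, let
\begin{equation}\label{eq:w}
w(m;z,H)=\prod_{i=H-m+1}^{H}\frac{z+i}{i}
=\sum_{r=0}^m\binom mr\frac{(z)_r}{\ff Hr},
\end{equation}
the second equality being the Chu-Vandermonde identity. For a finite set $A$ of
positive integers, let $x^A=\prod_{i\in A}x_i$.

\begin{lemma}\label{lem:sets}
We have
\begin{equation}\label{eq:sets}
J_\nu=g!\,h!^{\,b-1}\sum_{A_1,\ldots,A_b}x^{A_1}\cdots x^{A_b}
\prod_{j=1}^{b-1}w(|A_j\cap A_{j+1}|;\alpha_j,H_j),
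\end{equation}
where $A_j$ runs over the sets of $h_j$ positive integers.
\end{lemma}

\Proof
The case $b=1$ is $J_{1^g}=g!\,e_g$, so let $b\ge2$. Assume first that $g\ge h$.
We use the formula of Knop and Sahi \cite[Th.~5.1]{KS}, from which the Jack case
of the Haglund-Wilson formula is also obtained. It states that $J_\nu$ is the
generating function of the fillings $T$ of $\nu$ with distinct entries in each
column, such that $T(i,j+1)\ne T(i',j)$ for $i'<i$. Each cell $s=(i,j+1)$ such
that $T(i,j+1)=T(i,j)$ has the weight
$\alpha(\operatorname{arm}(s)+1)+\operatorname{leg}(s)+1$, which is here
$\alpha_j+h-i+1$.

Let $y_1,\ldots,y_h$ be distinct letters, and let $B$ be a set of $h$ letters
containing $m$ of them. Let $W$ be the sum, over the orderings
$v_1,\ldots,v_h$ of $B$ such that $v_i\notin\{y_1,\ldots,y_{i-1}\}$, of
$\prod_{i:\,v_i=y_i}(z+h-i+1)$. We claim that $W$ is equal to
\begin{equation}
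W(h,m):=h!\,w(m;z,h)=(h-m)!\prod_{i=h-m+1}^h(z+i).
\end{equation}
We argue by induction on $h$. If $y_1\in B$, then necessarily $v_1=y_1$, and
$W=(z+h)W(h-1,m-1)$. Otherwise, $v_1$ is arbitrary, and
$W=mW(h-1,m-1)+(h-m)W(h-1,m)$. Both expressions are equal to $W(h,m)$.

Fix now the set $A_j$ of entries of each column, and sum over the orderings of
the columns $b,b-1,\ldots,2$ in turn. For $j\ge2$, column $j+1$ contributes
$h!\,w(|A_j\cap A_{j+1}|;\alpha_j,h)$, whatever the ordering of column $j$.
Column $2$ contributes $h!\,w(m';\alpha_1,h)$, where $m'$ is the number of
elements of $A_2$ among the first $h$ entries of column $1$. The sum of
$\binom{m'}r$ over the orderings of column $1$ is $\binom mr\ff hr(g-r)!$,
where $m=|A_1\cap A_2|$. By \eqref{eq:w}, the sum of $w(m';\alpha_1,h)$ is
therefore $g!\,w(m;\alpha_1,g)$, which proves \eqref{eq:sets}.

Assume now that $g<h$, and take $N\ge\max(|\nu|,2h)$ variables. The complement
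$\nu^c$ of $\nu$ in the rectangle $(b^N)$ has columns $N-g,N-h,\ldots,N-h$, so
that the first case applies to it. Monic Jack polynomials satisfy the classical
identity
$$P_\nu(x_1,\ldots,x_N)=(x_1\cdots x_N)^bP_{\nu^c}(x_1^{-1},\ldots,x_N^{-1}).$$
We thus replace each set in \eqref{eq:sets} for $\nu^c$ by its complement $A_j$
in $[N]$. With $m=|A_j\cap A_{j+1}|$, the $j$th weight becomes
$$w(N-h_j-h+m;\alpha_j,N-h_j)=\prod_{i=h-m+1}^{N-h_j}\frac{\alpha_j+i}{i}.$$
This is $w(m;\alpha_j,h)$ times a factor independent of $m$. Hence, the two
sides of \eqref{eq:sets} are proportional. The coefficient of
$x_1\cdots x_{|\nu|}$ is $|\nu|!$ in both, so that they are equal.
\qed

\subsection{Hessenberg matrices}

Let $U=(u_{jk})$ be a generic $a\times a$ matrix, and let
\begin{equation}
\Omega=\prod_{i\ge1}\det(1+x_iU).
\end{equation}
For a matrix $M=(m_{jk})$ of nonnegative integers, let
$u^M=\prod u_{jk}^{m_{jk}}$. Say that $M$ is \emph{tame} if $m_{jk}=0$ for
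$k<j-1$, and if its $j$th row and $j$th column both have sum $h_j$ for $j\le b$
and $0$ for $j>b$. Define a linear form $L$ on polynomials in the $u_{jk}$ by
\begin{equation}\label{eq:L}
L(u^M)=g!\,h!^{\,b-1}\prod_{j=1}^{b-1}
\frac{(-1)^{r_j}(\alpha_j)_{r_j}}{\ff{H_j}{r_j}},\qquad r_j=m_{j+1,j},
\end{equation}
if $M$ is tame, and $L(u^M)=0$ otherwise. The next lemma can be regarded as an
algebraic counterpart of the tridiagonal matrix models of Dumitriu and Edelman
\cite{DE}.

\begin{lemma}\label{lem:L}
$L(\Omega)=J_\nu$.
\end{lemma}

\Proof
Substitute $u_{jk}=d_jy_jy_{j+1}\cdots y_{k-1}$ for $j\le k\le b$,
$u_{j+1,j}=-d_{j+1}$ for $j<b$, and $0$ for the other entries. In every monomial
$u^M$ of $\Omega$, the $j$th row and the $j$th column of $M$ have the same sum.
If this monomial survives the substitution, we have therefore
$\sum_{i\le j<k}m_{ik}=m_{j+1,j}=r_j$. It becomes
$\prod_jd_j^{\sum_km_{jk}}\prod_j(-y_j)^{r_j}$. Thus, $L(\Omega)$ is obtained by
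taking $g!\,h!^{\,b-1}$ times the coefficient of $\prod d_j^{h_j}$, and
replacing each $y_j^r$ by $(\alpha_j)_r/\ff{H_j}r$.

After the substitution, the principal minor of $U$ indexed by $S\subseteq[b]$ is
$$\prod_{j\in S}d_j\prod_{\{j,j+1\}\subseteq S}(1+y_j).$$
Indeed, this submatrix is block triangular, with blocks indexed by the maximal
intervals of $S$. After removing the factors $d_j$, each block becomes lower
triangular upon subtracting $y_j$ times row $j+1$ from row $j$, for increasing
$j$. Hence, $\Omega$ becomes
$$\sum_{A_1,\ldots,A_b}\ \prod_{j=1}^bx^{A_j}d_j^{|A_j|}
\prod_{j=1}^{b-1}(1+y_j)^{|A_j\cap A_{j+1}|},$$
and we conclude by \eqref{eq:w} and Lemma \ref{lem:sets}.
\qed

The coefficients in \eqref{eq:L} have a simple interpretation.

\begin{lemma}\label{lem:rows}
Let $M$ be tame, and consider a set of distinguishable arcs, $m_{jk}$ of which
go from column $j$ to column $k$. The number of ways to label them by rows, so
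that the arcs leaving column $j$, as well as those entering it, carry each of
the rows $1,\ldots,h_j$ exactly once, is
\begin{equation}
g!\,h!^{\,b-1}\prod_{j=1}^{b-1}\frac{r_j!}{\ff{H_j}{r_j}}.
\end{equation}
\end{lemma}

\Proof
This is clear for $b=1$. Let $b\ge2$, and label the arcs leaving the columns
$1,2,\ldots,b$ in turn. Exactly $r_j$ arcs go from a column $\le j$ to a column
$>j$. Let $Q_j$ be the set of their rows.

The $r_1$ arcs going from column $1$ to another column must receive rows which
belong to both columns. This gives $\ff{\min(g,h)}{r_1}(g-r_1)!$ choices for the
arcs leaving column $1$.

Suppose that the arcs leaving the columns $\le j$ have been labelled, that
$|Q_j|=r_j$, and that the labelled arcs entering column $j$ carry each row of
$[h_j]\setminus Q_j$ once. This holds for $j=1$. The $r_j$ arcs from $j+1$ to
$j$ must then receive the rows of $Q_j$, and the other $h-r_j$ arcs leaving
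column $j+1$ must receive those of $[h]\setminus Q_j$. There are
$r_j!(h-r_j)!$ ways to do so. The arcs from a column $\le j+1$ to a column
$\ge j+1$ now carry each row of $[h]$ once, so that our assumption holds for
$j+1$, with $Q_b=\emptyset$. The total number of labellings is
$$\ff{\min(g,h)}{r_1}\,(g-r_1)!\prod_{j=1}^{b-1}r_j!\,(h-r_j)!,$$
which is the stated expression.
\qed

\subsection{Adding the first row}

Set $\beta=1/\alpha$ and $\det(\partial)=\det(\partial/\partial u_{jk})$. The
following lemma is a form of the Sekiguchi operator, in the spirit of the
raising operators of \cite{LV,KN}.

\begin{lemma}\label{lem:row}
The symmetric function
\begin{equation}\label{eq:F}
F=\alpha^aL\big(\Omega^{1-\beta}\det(\partial)\,\Omega^\beta\big)
\end{equation}
is a scalar multiple of $J_\lambda$.
\end{lemma}

\Proof
Let $\xi_1,\ldots,\xi_a$ be the eigenvalues of $U$, and let
$\Delta=\prod_{i<j}(\xi_i-\xi_j)$. The dual Cauchy identity
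\cite[VI.10]{Mcd} reads
\begin{equation}\label{eq:cauchy}
\Omega=\sum_{\mu_1\le a}P_\mu(X;\alpha)P_{\mu'}(\xi;\beta).
\end{equation}
By Lemma \ref{lem:L}, $L(P_{\mu'}(\xi;\beta))=0$ unless $\mu=\nu$.

The Sekiguchi operator
$\Delta^{-1}\det\big(\xi_i^{a-j}(\beta\xi_i\partial_{\xi_i}+a-j)\big)$
has the eigenvalue $\prod_i(\beta\kappa_i+a-i)$ on $P_\kappa(\xi;\beta)$
\cite[VI.3, Ex.~3]{Mcd}. Let ${\mathcal D}_\beta$ be this operator followed by
division by $\xi_1\cdots\xi_a$. It sends $P_\kappa$ to a multiple of
$P_{\kappa-(1^a)}$ if $\kappa_a>0$, and to $0$ otherwise. Since
$\lambda'=\nu'+(1^a)$, Equation \eqref{eq:cauchy} shows that
$L({\mathcal D}_\beta\Omega)$ is a multiple of $J_\lambda$.

Now, $\Omega=\prod_i\varphi(\xi_i)$ with $\varphi(\xi)=\prod_k(1+x_k\xi)$, and
$$\beta\xi^{a-j}\varphi'+(a-j)\xi^{a-j-1}\varphi
=\varphi^{1-\beta}\,(\xi^{a-j}\varphi^\beta)'.$$
Therefore,
${\mathcal D}_\beta\Omega=\Omega^{1-\beta}\,{\mathcal D}_1\Omega^\beta$.
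Finally, ${\mathcal D}_1$ coincides with $\det(\partial)$ on symmetric
polynomials in the $\xi_i$. Indeed, Capelli's identity gives
$\det(\partial)s_\kappa(\xi)=\prod_i(\kappa_i+a-i)\,s_{\kappa-(1^a)}(\xi)$,
which is also the action of ${\mathcal D}_1$.
\qed

\Proof (of Theorem \ref{th:trace}).
For each $\rho$, fix a permutation $\pi$ of type $\rho$. We have
\begin{equation}
\Omega^\beta=\sum_\rho\frac{\sgn(\pi)p_\rho}{z_\rho}\,\beta^{\ell(\rho)}
\prod_i\Tr U^{\rho_i},\qquad
\prod_i\Tr U^{\rho_i}=\sum_{\col}\ \prod_vu_{\col(v),\col(\pi v)},
\end{equation}
where $\col$ runs over the maps from the points of $\pi$ to $[a]$.

In $\Omega^{1-\beta}\det(\partial)\Omega^\beta$, each cycle of $\pi$ comes
either from $\Omega^{1-\beta}$, with weight $1-\beta$, or from $\Omega^\beta$,
with weight $\beta$. The operator $\det(\partial)$ selects a set $K$ of $a$ arcs
in the cycles of the second kind. These arcs must form the graph of a
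permutation $\omega$ of the columns $[a]$, and they are erased with the sign
$\sgn(\omega)$. A cycle which avoids $K$ may be of either kind, and has total
weight $1$. Hence, if $c(K)$ is the number of cycles of $\pi$ meeting $K$, the
coefficient of $p_\rho$ in $F$ is
\begin{equation}
\frac{\sgn(\pi)}{z_\rho}\sum_{\col,\,K}\sgn(\omega)\,\alpha^{a-c(K)}L(u^M),
\end{equation}
where $m_{jk}$ is the number of arcs outside $K$ going from $j$ to $k$.

Only tame matrices contribute. By Lemma \ref{lem:rows}, $L(u^M)$ is the sum of
$\prod_j(-1)^{r_j}(\alpha_j)_{r_j}/r_j!$ over the ways to label the arcs
outside $K$ by rows. Giving the label $0$ to the arcs of $K$, we obtain exactly
the labellings of $\pi$ for which $\sigma$ is tame. By Lemma \ref{lem:lab},
$r_j=r_j(\sigma)$ and $c(K)=c(\sigma\tau)$, and each pair $(\sigma,\tau)$ occurs
$z_\rho$ times.

Each row $i\ge1$ of $D$ is an interval. On such a row, the cycles of a tame
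$\sigma$ are of the form $j\mapsto k\mapsto k-1\mapsto\cdots\mapsto j$, with
$k-j$ steps to the left. Thus, $\sgn(\sigma)=\sgn(\omega)\prod_j(-1)^{r_j}$, and
the total sign is $\sgn(\pi)\sgn(\sigma)=\sgn(\tau)$. This shows that $F$ is the
right-hand side of \eqref{eq:trace}. The coefficient of $p_1^n$ in it is $1$,
since $R\cap C$ is trivial, so that $F=J_\lambda$ by Lemma \ref{lem:row}.
\qed

{\footnotesize
For example, take $\lambda=22$, with $a=b=2$ and $g=h=1$. The four choices of
$\sigma$ give $p_{1111}+2\alpha p_{211}+\alpha^2p_{22}$ when $\tau$ is the
identity, $-(p_{211}+2\alpha p_{31}+\alpha^2p_4)$ for each of the two
transpositions of $C$, and $(1+\alpha)p_{22}+(\alpha+\alpha^2)p_4$ for their
product. The sum is indeed
$$J_{22}=p_{1111}+2(\alpha-1)p_{211}+(\alpha^2+\alpha+1)p_{22}
-4\alpha p_{31}+(\alpha-\alpha^2)p_4.$$
}

\section{Kempe chains and Hanlon's conjecture}\label{sec:kempe}

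\subsection{The main result}

\begin{theorem}\label{th:main}
Let $\lambda$ be a partition. Assume that after deleting its first row, all the
remaining columns, except possibly one, have the same height. Then,
Conjecture~\ref{conj} holds for $\lambda$ and for $\lambda'$.
\end{theorem}

These partitions are those of Section \ref{sub:shape}, whose notation we keep.
Fix $\pi$ of type $\rho$. For a labelling of $\pi$ and $1\le j<b$, let
\begin{equation}
P_j=\{v\mid \row(v)\ge1,\ \col(\pi v)=j<\col(v)\},\qquad r_j=|P_j|.
\end{equation}
Say that the labelling is \emph{tame at $j$} if $\col(v)=j+1$ for all
$v\in P_j$. The associated $\sigma$ is tame if and only if the labelling is tame
at every $j$, and in this case $r_j=r_j(\sigma)$. For $0\le j<b$, let
\begin{equation}
S_j=\sum\ \prod_{i=1}^{j}\frac{(b-i)_{r_i}}{r_i!},
\end{equation}
where the sum runs over the labellings which are tame at $1,\ldots,j$. We shall
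see that $S_j$ decreases with $j$.

\subsection{Edge colorings}

The following lemma uses alternating paths in the manner of Kempe and K\"onig
\cite{Ko}. Let $\Gamma$ be a bipartite multigraph, in which we also allow
half-edges attached to right vertices. Let $Q$ be a set of left vertices.
Assume that the vertices of $Q$ have degree $d-1$, and that all the other
vertices have degree $d$, half-edges included.

Consider the colorings of the edges and half-edges by $1,\ldots,d$ in which the
colors at each vertex are distinct. In such a coloring, each $q\in Q$ misses
exactly one color $\kappa(q)$. For $\kappa:Q\to[d]$, let $n_\kappa$ be the
number of colorings with these missing colors, and let $n_{\mathbf 1}$
correspond to the constant function $1$.

\begin{lemma}\label{lem:kempe}
For every $\kappa$, we have $n_{\mathbf 1}\le n_\kappa$.
\end{lemma}

\Proof
For $k\ge2$, let $\iota_k$ exchange the colors $1$ and $k$ on those components
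of the subgraph colored $1$ or $k$ which meet $\kappa^{-1}(k)$. This is an
involution on the set of all colorings.

Suppose that no vertex misses $k$, and that every $q\in\kappa^{-1}(k)$ misses
$1$. The component of such a vertex $q$ is a path starting at $q$ with color
$k$. This path cannot stop at a right vertex, where all colors are present. It
enters each subsequent left vertex by color $1$, and can leave it by color $k$.
It thus ends with a half-edge, and all its vertices other than $q$ carry both
colors. Therefore, $\iota_k$ changes the missing color of the vertices of
$\kappa^{-1}(k)$ from $1$ to $k$, and changes no other missing color.

It follows that $\iota_d\circ\cdots\circ\iota_2$ sends the colorings counted by
$n_{\mathbf 1}$ injectively to colorings counted by $n_\kappa$.
\qed

\begin{lemma}\label{lem:step}
For $1\le j<b$, we have $S_j\le S_{j-1}$.
\end{lemma}

\Proof
Given a labelling, let $Y=\{v\mid j<\col(v)\le b\}$, $P=P_j\subseteq Y$, and
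$Q=\row(P)$. The arcs starting from $P$ all enter column $j$, so that their rows
are distinct, and $|Q|=|P|=:r$. Define the \emph{frame} of the labelling as the
data of $Y$, $P$, $Q$, the values of $\col$ outside $Y$, and the values of
$\row$ outside $P$. The frame determines $r_1,\ldots,r_j$, and tameness at each
$i<j$. Setting $d=b-j$, it is therefore enough to prove that for each frame,
\begin{equation}\label{eq:frame}
\frac{(d)_r}{r!}\cdot\#\{\text{labellings tame at }j\}
\le\#\{\text{labellings}\},
\end{equation}
where we count only the labellings with this frame.

Let $\Gamma$ have left vertices $0,\ldots,h$ and right vertices $0,\ldots,h$.
Each $v\in Y\setminus P$ is an edge joining the left vertex $\row(v)$ to the
right vertex $\row(\pi^{-1}v)$. Each $v\in P$ is a half-edge at the right vertex
$\row(\pi^{-1}v)$. Since $\pi(P)$ lies in column $j$, it does not meet $Y$, so
that $\pi^{-1}v\notin P$ for $v\in Y$, and $\Gamma$ depends only on the frame.
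The columns $j+1,\ldots,b$ of $D$ all have the rows $0,\ldots,h$. Hence, the
left vertices in $Q$ have degree $d-1$, and all the others have degree $d$.

To recover a labelling from the frame, we have to choose $\col$ on $Y$ and the
bijection $\row:P\to Q$. On the columns other than $j+1,\ldots,b$, both maps
\eqref{eq:lab} are bijective whatever these choices, since the arcs starting
from $P$ always fill the cells $(q,j)$, $q\in Q$, under the second map. On the
columns $j+1,\ldots,b$, they are bijective if and only if
\begin{itemize}
\item $\col-j$ is a coloring of $\Gamma$ as in Lemma \ref{lem:kempe}, with
missing colors $\kappa$;
\item $\kappa(\row(v))=\col(v)-j$ for all $v\in P$.
\end{itemize}
Let $m_k=|\kappa^{-1}(k)|$. The color $k$ occurs at $h+1$ right vertices and at
$h+1-m_k$ left vertices, so that exactly $m_k$ half-edges have color $k$. There
are thus $\prod_km_k!$ bijections satisfying the second condition. Moreover, the
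labelling is tame at $j$ if and only if $\kappa=\mathbf 1$.

The number of labellings tame at $j$ is therefore $r!\,n_{\mathbf 1}$. By Lemma
\ref{lem:kempe}, the total number of labellings is
$$\sum_\kappa n_\kappa\prod_km_k!\ \ge\ n_{\mathbf 1}\sum_\kappa\prod_km_k!
=(d)_r\,n_{\mathbf 1},$$
since the last sum counts the ways to distribute $r$ objects into $d$ ordered
lists. This is \eqref{eq:frame}.
\qed

{\footnotesize
For example, if $d=r=2$, the four functions $\kappa$ have $\prod m_k!=2,1,1,2$.
Their sum $6=3\cdot2!$ makes room for the coefficient $\alpha(2\alpha+1)$ of
norm $3$ found above for $\nu=33$.
}

\medskip
\Proof (of Theorem \ref{th:main}).
Up to its sign, each coefficient in \eqref{eq:trace} is a polynomial in $\alpha$
with nonnegative coefficients, whose norm is its value at $\alpha=1$. By Theorem
\ref{th:trace} and Lemmas \ref{lem:lab} and \ref{lem:step},
\begin{equation}
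z_\rho\|\theta^\lambda_\rho\|\le S_{b-1}\le S_{b-2}\le\cdots\le S_0
=z_\rho N^\lambda_\rho.
\end{equation}
We conclude by Lemma \ref{lem:crit}.
\qed

\subsection{Other shapes}

Theorem \ref{th:main} applies whenever deleting the first row and the first
column of $\lambda$ leaves a rectangle, possibly empty. In size $n\le10$, the
only other partitions are $332$, $432$, $532$, $3322$, $4321$ and their
conjugates, and the theorem applies to all of them but $4321$.

The function $f$ which we obtain is not canonical. The exchanges of Lemma
\ref{lem:kempe} preserve $\pi$, but not necessarily the sign of $\tau$, and the
signs are only matched at the end, by Lemma \ref{lem:crit}.

For general shapes, the obstacle lies in Lemma \ref{lem:sets}. If the rows
meeting a column of $\nu$ other than the first one have different lengths, the
Knop-Sahi sum over its orderings depends on the rows occupied by the repeated
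letters, and not only on their number. We have no substitute for \eqref{eq:sets}
in this case, apart from the one obtained above by complementation. One cycle
type can however be treated for every shape.

\begin{proposition}
For every $\lambda\vdash n$, we have
$\|\theta^\lambda_{(n)}\|\le N^\lambda_{(n)}$.
\end{proposition}

\Proof
Let $a'(s)$ and $l'(s)$ be the coarm and the coleg of a cell $s$. Setting all
the $p_k$ equal to $z$ sends $J_\lambda$ to $\prod_s(z+\alpha a'(s)-l'(s))$
\cite[VI.10]{Mcd}. Taking the coefficient of $z$, we get
$\|\theta^\lambda_{(n)}\|\le\prod(a'(s)+l'(s))$, the product being over the
cells other than the first one.

Let $s$ be a removable cell, and let $(\sigma,\tau)$ be a pair for
$\lambda\setminus s$ whose product is a long cycle. Replace $\sigma$ by
$(s\,s')\sigma$ with $s'\ne s$ in the row of $s$, or $\tau$ by $\tau(s\,s')$
with $s'\ne s$ in its column. This gives $a'(s)+l'(s)$ pairs of type $(n)$, and
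distinct choices give distinct pairs. By induction,
$N^\lambda_{(n)}\ge\prod(a'(s)+l'(s))$.
\qed

\section{Annex: tables}

Here are the two sides of \eqref{eq:crit} for $\lambda=22$ and $\lambda=32$, the
coefficients being computed from \eqref{eq:trace}.

{\footnotesize
$$
\begin{array}{c|c|c|c}
\rho&\theta^{22}_\rho&\|\theta^{22}_\rho\|&N^{22}_\rho\\ \hline
1111&1&1&1\\
211&2\alpha-2&4&4\\
22&\alpha^2+\alpha+1&3&3\\
31&-4\alpha&4&4\\
4&\alpha-\alpha^2&2&4
\end{array}
\qquad\qquad
\begin{array}{c|c|c|c}
\rho&\theta^{32}_\rho&\|\theta^{32}_\rho\|&N^{32}_\rho\\ \hline
11111&1&1&1\\
2111&4\alpha-2&6&6\\
221&3\alpha^2-\alpha+1&5&7\\
311&2\alpha^2-6\alpha&8&8\\
32&2\alpha^3+2\alpha&4&8\\
41&\alpha-7\alpha^2&8&10\\
5&2\alpha^2-2\alpha^3&4&8
\end{array}
$$
}

\end{document}
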